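# Harmonic maps into spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for harmonic maps from compact Riemannian manifolds of any dimension into globally hyperbolic spacetimes, with no symmetry assumed. We prove that it is solvable in every causal diamond, for all boundary data, if and only if the light cones are convex. In this case the heat flow in a diamond exists for all time, and weakly harmonic maps into compact subsets of a diamond are smooth. The condition holds in future one-connected spacetimes of nonpositive null sectional curvature. Under nonnegative timelike sectional curvature, we also obtain an existence criterion in arbitrary homotopy classes.

## 1. Introduction

This article concerns the existence of harmonic maps from Riemannian manifolds into Lorentzian manifolds. For Riemannian targets, existence is closely tied to convexity. Eells and Sampson [ES] treated targets of nonpositive curvature by the heat flow, and Hamilton [Ha] solved the corresponding Dirichlet problem. Hildebrandt, Kaul and Widman [HKW] allowed positive curvature when the boundary values lie in a suitable convex ball (see also [Ke, PV]).

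For a Lorentzian target, the energy is unbounded in both directions and the Bochner formula loses its sign. Han, Jost, Liu and Zhao [HJLZ] ask for conditions ensuring the existence of harmonic maps into such targets, and explain why these difficulties obstruct the usual heat flow. To our knowledge, the existence theorems for large data on domains of dimension at least two all require a timelike Killing field. Greco [Gr] considered maps from the disk into a static warped product, and [HJLZ] treats maps from surfaces into static spacetimes by a parabolic-elliptic system. Regularity has been studied for static and stationary targets and for pseudospheres [Is, Zh, LL].

Even for a one-dimensional domain, where the question is geodesic connectedness, completeness and global hyperbolicity do not suffice, as de Sitter space shows. Uhlenbeck [Uh, p. 75] and Candela and Sánchez [CS] asked for intrinsic hypotheses to replace growth conditions that depend on a splitting. Alexander and Karr [AK] proved geodesic connectedness when a suitable proper convex function is given.

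Our main theorem gives an intrinsic necessary and sufficient condition for the Dirichlet problem to be solvable in diamonds. A *diamond* is a nonempty set $I^+(p)\cap I^-(q)$, of any size. All spacetimes have dimension $n\ge3$.

**Theorem 1.1 (Solvability in diamonds).** *For a globally hyperbolic spacetime $(N,g)$, the following three conditions are equivalent.*

1. *(I) $N$ has convex light cones: its null geodesics are achronal and have no focal points.*
2. *(II) Any two points of a diamond are joined by a geodesic contained in that diamond.*
3. *(III) For every diamond $D$, every compact connected Riemannian manifold $M$ with nonempty boundary, and every smooth map $\varphi\colon\partial M\to D$, there is a smooth harmonic map $u\colon M\to D$ with $u|_{\partial M}=\varphi$.*

Condition (I) is made precise in Definition 2.1. It also controls the unmodified heat flow and weak solutions.

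**Theorem 1.2 (Heat flow and regularity).** *Let $D$ be a diamond in a globally hyperbolic spacetime with convex light cones.*

1. *For every compact $M$ and smooth $u_0\colon M\to D$, the harmonic map heat flow from $u_0$, with fixed boundary values, exists for all time. It stays in a compact subset of $D$, and all its derivatives are bounded on $M\times[1,\infty)$.*
2. *Every weakly harmonic map with values in a compact subset of $D$ is smooth in the interior of its domain.*
3. *Every harmonic map from $\mathbf R^m$ into a compact subset of $D$ is constant.*

A curvature assumption now gives a Lorentzian version of Hamilton's theorem for simply connected targets.

**Corollary 1.3 (Nonpositive null curvature).** *A globally hyperbolic, future one-connected spacetime $N$ of nonpositive null sectional curvature has convex light cones. Suppose in addition that the chronological futures of any two points meet, and likewise their pasts. Then (III) holds with $N$ in place of $D$. In particular, $N$ is geodesically connected.*

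The curvature hypothesis follows from any lower bound on timelike sectional curvature. When this bound is zero, we can also treat nontrivial homotopy classes. We write $\tau(u)$ for the tension field and a tilde for universal covers.

**Theorem 1.4 (Barriers).** *Let $N$ be a spacetime of nonnegative timelike sectional curvature such that $\widetilde N$ is globally hyperbolic and has achronal null geodesics. Let $M$ be compact and connected, and let $u_\pm\colon\widetilde M\to\widetilde N$ be smooth maps, equivariant under the same homomorphism $\pi_1(M)\to\pi_1(N)$. Assume that $u_-\le u_+$, and that $\tau(u_-)$ and $-\tau(u_+)$ are everywhere future causal or zero.*

*Then the heat flow from $u_-$, with fixed boundary values, exists for all time and converges smoothly to an equivariant harmonic map $u$ with $u_-\le u\le u_+$.*

Thus a homotopy class relative to $\partial M$ contains a harmonic map exactly when one of its members lifts to the lower map of such a pair. For a closed or complete manifold $X$ of nonpositive curvature, taking $N=\mathbf R\times X$ recovers Hamilton's existence theorem (Remark 6.2).

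The main step is a construction. From the times at which an observer sends and receives light signals, we obtain convex functions on compact subsets of a diamond, with a unique minimum at any prescribed point. These functions replace the energy in all estimates. The use of convex functions for harmonic maps is classical [Go], and the principle that sufficiently many of them yield Liouville and regularity theorems goes back to Kendall [Ke].

Nonpositive null curvature and achronality appear among the hypotheses of [AFO] on the Lorentzian Calderón problem, and future one-connectedness is the hypothesis in Flaherty's Cartan–Hadamard theorem [Fl]. Theorem 1.4 rests on a comparison principle. For geodesics in a convex normal neighborhood, that principle is contained in the concavity theorem of Beran, Erös, Ohta and Rott [BEOR]. As there, the proof combines the second variation with a continuity argument that keeps the relation timelike.

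Section 2 collects preliminaries, and Section 3 constructs the convex functions. Section 4 proves existence and regularity. Section 5 contains the converse and Corollary 1.3, and Section 6 proves Theorem 1.4. We end with examples and open questions in Section 7.

## 2. Spacetimes and harmonic maps

### 2.1 Causality and light cones

A spacetime is a connected, time-oriented, smooth Lorentzian manifold of signature $(-,+,\dots,+)$. Norms $|\cdot|$ and lengths refer to a complete auxiliary Riemannian metric. Causal curves are future-directed unless stated otherwise. We use the usual relations $\ll$ and $\le$, and put
$$I(p,q):=I^+(p)\cap I^-(q),\qquad J(p,q):=J^+(p)\cap J^-(q).$$
We need the following facts about globally hyperbolic spacetimes (see [ON, BEE]).

- **(C1)** The relation $\le$ is a closed partial order, and $\ll$ is open. Each of $p\ll x\le q$ and $p\le x\ll q$ implies $p\ll q$. The sets $J(p,q)$ are compact, and future- or past-inextendible causal curves leave every compact set. A causal curve with both endpoints near a given point stays near it (strong causality).
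- **(C2)** If $q\notin I^+(p)$, every causal curve from $p$ to $q$ is a reparametrized null geodesic with no point conjugate to $p$ before $q$.
- **(C3)** If a null geodesic from $p$ enters $I^+(p)$, it has a last point $q\ne p$ outside $I^+(p)$. Either $q$ is conjugate to $p$ along it, or a second null geodesic joins $p$ to $q$ [BEE, Theorem 9.15].

By (C1), every compact subset of a diamond $D$ lies in $J(p',q')\subset D$ for some $p',q'\in D$.

Suppose that $q=\exp_pv_0$ and that $d\exp_p$ is nonsingular at $v_0$. For $(x,y)$ near $(p,q)$, there is a unique $v\in T_xN$ near $v_0$ with $\exp_xv=y$. The *world function* $\sigma(x,y):=\frac12g(v,v)$ is smooth there. Let $\gamma(s)=\exp_x(sv)$ and $\xi=(X,Y)\in T_xN\times T_yN$, and let $V$ be the Jacobi field along $\gamma$ with $V(0)=X$ and $V(1)=Y$. The variation formulas for the energy give
$$d\sigma(\xi)=g(\dot\gamma(1),Y)-g(\dot\gamma(0),X)=g(\dot\gamma,\dot V),\tag{2.1}$$
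$$\operatorname{Hess}\sigma(\xi,\xi)=\bigl[g(V,\dot V)\bigr]_0^1=\int_0^1\Bigl\{g(\dot V,\dot V)-g\bigl(R(V,\dot\gamma)\dot\gamma,V\bigr)\Bigr\}\,ds.\tag{2.2}$$
Let $P$ denote parallel transport along $\gamma$. Near $v=0$ we have, locally uniformly,
$$\operatorname{Hess}\sigma(\xi,\xi)=g(Y-PX,Y-PX)+O\bigl(|v|\,|\xi|^2\bigr),\tag{2.3}$$
because the two quadratic forms are smooth in $v$ and agree at $v=0$.

Call a Jacobi field $V$ along a null geodesic $\gamma$ *admissible* if $V\perp\dot\gamma$, $V(0)=0$ and $\dot V(0)\notin\mathbf R\dot\gamma(0)$.

**Definition 2.1 (Convex light cones).** A spacetime has *convex light cones* if

- (a) every null geodesic is achronal, that is, no two of its points are related by $\ll$;
- (b) $g(V,\dot V)(1)>0$ for every admissible field $V$ along every future- or past-directed null geodesic $\gamma\colon[0,1]\to N$.

Condition (b) is what we mean by the absence of focal points. It excludes conjugate points along null geodesics, since a nonzero Jacobi field vanishing at $0$ and $1$ is admissible. By (C2), condition (a) implies that two points are joined by at most one null geodesic.

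The Jacobi equation descends to the bundle $\dot\gamma^\perp/\mathbf R\dot\gamma$, on which $g$ is positive definite. There, $V(s)=s\dot V(0)+O(s^3)$ in a parallel frame. Hence, in any spacetime, (b) holds for all sufficiently short null geodesics from a given point.

We say that $N$ has *nonpositive null sectional curvature* if
$$g\bigl(R(X,L)L,X\bigr)\le0\tag{2.4}$$
for all null $L$ and all $X\perp L$. Sectional curvature is $g(R(X,Y)Y,X)$ divided by $g(X,X)g(Y,Y)-g(X,Y)^2$, and this denominator is negative on timelike planes. By continuity, a lower bound on timelike sectional curvature implies (2.4) for $X\perp L$. The lower bound zero implies (2.4) for *all* $X$.

Finally, $N$ is *future one-connected* if any two timelike curves with the same endpoints are homotopic through timelike curves with those endpoints.

### 2.2 Harmonic maps

Let $M$ be a Riemannian manifold of dimension $m$, with local orthonormal frame $(e_i)$. In coordinates on $N$, the tension field of $u\colon M\to N$ is
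$$\tau(u)=\Delta u+\sum_i\Gamma(u)\bigl(du(e_i),du(e_i)\bigr),$$
where $\Gamma$ denotes the Christoffel symbols. The map is *harmonic* if $\tau(u)=0$. For a time-dependent map, put $\mathcal Hu:=\partial_tu-\tau(u)$. For smooth $f$, the chain rule reads
$$(\partial_t-\Delta)(f\circ u)=df(\mathcal Hu)-\sum_i\operatorname{Hess}f\bigl(du(e_i),du(e_i)\bigr).\tag{2.5}$$

A $W^{1,2}_{\rm loc}$ map with relatively compact image is *weakly harmonic* if $\Delta(f\circ u)=\sum_i\operatorname{Hess}f(du(e_i),du(e_i))$ in the sense of distributions for all $f\in C^\infty(N)$. Continuous weakly harmonic maps are smooth. This is a general fact about elliptic systems with quadratic growth in the gradient [Gi, Chapter VI].

A *solution of the heat flow* on $M\times[0,T]$ is a map $u$ which is continuous together with $du$, is smooth with $\mathcal Hu=0$ for $t>0$, and has time-independent boundary values. This system is semilinear and parabolic, and it involves $g$ only through $\Gamma$. Its local theory is therefore the usual one [Ha, LSU]. For compact $M$, every smooth initial map has a unique maximal solution. If this solution stays in a compact set and $|du|$ stays bounded, then it exists for all time, with all derivatives bounded on $M\times[1,\infty)$.

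## 3. Convex functions on diamonds

In Sections 3 and 4, $N$ is globally hyperbolic with convex light cones, and $D=I(p,q)$ is a diamond.

Given $z\in D$, choose a smooth timelike curve $c\colon[\alpha,\beta]\to N$ from $p$ to $q$ with $c(0)=z$. We also write $c$ for its image. The *retarded* and *advanced times* of $x\in D$ are
$$r(x):=\max\{s\mid c(s)\le x\},\qquad a(x):=\min\{s\mid x\le c(s)\}.$$
Then $\alpha<r\le a<\beta$. By (C1),
$$r(x)\ge s\iff c(s)\le x,\qquad r(x)>s\iff c(s)\ll x,\tag{3.1}$$
so $r$ is continuous.

For $x\notin c$, (C2) and (a) give a unique future null vector $v=v(x)$ at $c(r(x))$ with $\exp v=x$. Put
$$\gamma(s):=\exp(sv),\qquad \rho:=-g(v,\dot c)>0.$$
On $c$ we set $v:=0$. By strong causality, $v$ is continuous at the points of $c\cap D$.

**Lemma 3.1 (Hessian of the retarded time).** *The function $r$ and the map $v$ are smooth on $D\setminus c$. For every compact $K\subset D$, there is $\lambda>0$ such that*
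$$|dr|\le\lambda,\qquad \operatorname{Hess}r\le\lambda\,dr\otimes dr\qquad\text{on }K\setminus c.$$

*Proof.* Fix $x_0\notin c$, and let $\sigma$ be the world function determined by $v(x_0)$. By (2.1), $\partial_s\sigma(c(s),x_0)=\rho>0$ at $s=r(x_0)$. Hence $\sigma(c(s),x)=0$ has a smooth solution $s=s(x)$ near $x_0$. The point $x$ lies on a null geodesic from $c(s(x))$, so (a) and (3.1) give $s(x)=r(x)$. This proves smoothness.

Differentiate $\sigma(c(r(x)),x)=0$ twice along a geodesic with velocity $X$. Writing $\kappa:=dr(X)$ and $\xi:=(\kappa\dot c,X)$, we find
$$\rho\kappa=-g(\dot\gamma(1),X),\qquad \rho\operatorname{Hess}r(X,X)=-\operatorname{Hess}\sigma(\xi,\xi)+\kappa^2g(v,\nabla_{\dot c}\dot c).\tag{3.2}$$
Thus $\nabla r=-\dot\gamma(1)/\rho$ is null. Differentiating $g(\nabla r,\nabla r)=0$ gives $\operatorname{Hess}r(\nabla r,\cdot)=0$. Therefore both $dr$ and $\operatorname{Hess}r$ descend to the bundle $TN/\mathbf R\nabla r$ over $D\setminus c$.

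Suppose that $\kappa=0$ and $X\notin\mathbf R\nabla r$. The Jacobi field with $V(0)=0$ and $V(1)=X$ is then admissible, so (2.2) and (b) yield
$$\rho\operatorname{Hess}r(X,X)=-g(V,\dot V)(1)<0.$$
In the quotient bundle, $\operatorname{Hess}r$ is thus negative definite on $\ker dr$. Hence $\operatorname{Hess}r-\lambda\,dr\otimes dr$ is negative definite there for large $\lambda$, uniformly over compact subsets of $D\setminus c$.

It remains to obtain uniform bounds near $c$. For $x\in K$, the vectors $\dot c(r(x))$ and $P\dot c(r(x))$ range over a compact set of timelike vectors. Consequently, for some $C$,
$$\rho\ge|v|/C,\qquad|\dot\gamma(1)|\le C|v|,\qquad g(Z,Z)\ge|Z|^2/C\quad\text{for }Z\perp P\dot c.$$
The first two inequalities bound $|dr|$.

Since $dr(P\dot c)=1$, we may write $X=\kappa P\dot c+Z$ modulo $\nabla r$, with $Z$ orthogonal to both $P\dot c$ and $\nabla r$. Now (2.3) and (3.2) give
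$$\rho\operatorname{Hess}r(X,X)\le-g(Z,Z)+C'|v|\,(\kappa^2+|Z|^2).$$
When $|v|$ is small, the right-hand side is at most $C'|v|\kappa^2\le CC'\rho\kappa^2$. ∎

Since $r$ is not smooth along $c$, we use the following notion of convexity.

**Definition 3.2 (Convex functions).** A function $f$ on a compact set $K\subset N$ is *convex on $K$* if there are $f_j\in C^\infty(N)$ and $\varepsilon_j\to0$ such that, on $K$, we have $f_j\to f$ uniformly, $|df_j|$ uniformly bounded, and $\operatorname{Hess}f_j(X,X)\ge-\varepsilon_j|X|^2$.

Let $f$ be convex on $K$, and let $u$ take values in $K$. Apply (2.5) to $f_j$ and pass to the limit. If $u$ solves the heat flow, then $f\circ u$ is a continuous distributional subsolution of the heat equation, so the maximum principle applies to it. If $u$ is weakly harmonic, then $f\circ u\in W^{1,2}_{\rm loc}$ is subharmonic.

**Proposition 3.3 (Prescribed minimum).** *For every compact $K\subset D$ and every $z\in D$, there are convex functions $f_z^\pm$ on $K$ such that*
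$$\{f_z^\pm\le0\}=K\cap J^\pm(z).$$
*Moreover, $f_z:=f_z^++f_z^-$ is nonnegative, and $f_z(x)=0$ if and only if $x=z$.*

*Proof.* Let $K'\subset D$ be a compact neighborhood of $K$. Choose $\lambda$ so that Lemma 3.1 holds on $K'$ for $r$ and, by time reversal, for $-a$. Set
$$f_z^+:=e^{-\lambda r}-1,\qquad f_z^-:=e^{\lambda a}-1.$$
The sublevel sets are as claimed by (3.1) and its time dual. Since $a\ge r$, we have $f_z\ge2\cosh(\lambda r)-2\ge0$. Thus $f_z(x)=0$ exactly when $a(x)=r(x)=0$, that is, when $x=z$.

We prove that $f:=f_z^+$ is convex on $K$; the argument for $f_z^-$ is the same. By Lemma 3.1, $f$ is locally Lipschitz and $\operatorname{Hess}f\ge0$ on $K'\setminus c$. A tubular neighborhood $U$ of the arc $c\cap D$ is covered by one chart. For a constant coordinate vector $X$, consider
$$X^iX^j(\partial_i\partial_jf-\Gamma_{ij}^k\partial_kf)\ge0.\tag{3.3}$$
This holds in the sense of distributions on $U\cap\operatorname{int}K'$. Indeed, integrate by parts once and cut off the test function within distance $\delta$ of $c$. Since $df$ is bounded, the error is $O(\delta^{n-2})$, which tends to zero because $n\ge3$.

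Let $f_\delta$ be the mollification of $f$ in this chart. As $(\Gamma\,\partial f)_\delta-\Gamma\,\partial f_\delta=O(\delta)$, inequality (3.3) gives $\operatorname{Hess}f_\delta(X,X)\ge-C\delta|X|^2$ on compact subsets.

Take a cutoff function $\zeta$, compactly supported in $U\cap\operatorname{int}K'$ and equal to $1$ near $K\cap c$. The functions $f+\zeta(f_\delta-f)$ are smooth near $K$. They have the properties required in Definition 3.2, because $f_\delta\to f$ in $C^2_{\rm loc}$ away from $c$. ∎

**Lemma 3.4 (Global coordinates).** *The diamond $D$ is contractible. For some $k$, the product $D\times\mathbf R^{k-n}$ is diffeomorphic to an open set $O\subset\mathbf R^k$.*

*Proof.* For $s\in[0,1]$, we have $p\ll c(r(x))\le\exp(sv(x))\le x\ll q$. Hence $(x,s)\mapsto\exp(sv(x))$ deforms $D$ within itself onto the arc $c\cap D$. Now embed $D$ in some $\mathbf R^k$. Its normal bundle is trivial by contractibility, so a tubular neighborhood serves as $O$. ∎

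We equip $O$ with the product connection and identify $D$ with $D\times\{0\}$. The equations for maps into $D$ then become semilinear systems for $\mathbf R^k$-valued functions.

## 4. Existence and regularity

We first control the image of a solution, and then its gradient.

**Lemma 4.1 (Confinement).** *Let $M$ be compact and connected, and let $p',q'\in D$ with $p'\le q'$. A solution of the heat flow in $D$ with initial values in $J(p',q')$ stays in $J(p',q')$. If $\partial M\ne\emptyset$, a harmonic map $M\to D$ with boundary values in $J(p',q')$ has its image in $J(p',q')$.*

*Proof.* On a compact time interval, the image lies in a compact set $K\subset D$. Apply the maximum principle to $f_{p'}^+\circ u$ and $f_{q'}^-\circ u$. ∎

**Lemma 4.2 (Liouville property).** *Let $K\subset D$ be compact, and let $u\colon\Omega\times(-\infty,0]\to K$ be smooth with $\mathcal Hu=0$. Assume either that $\Omega=\mathbf R^m$, or that $\Omega$ is a closed half-space and $u$ is constant on $\partial\Omega\times(-\infty,0]$. Then $u$ is constant.*

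*Proof.* First let $\Omega=\mathbf R^m$, with heat kernel $G_s$. Let $\mu_s$ be the push-forward of $G_s(y)\,dy$ under $u(\cdot,-s)$. Along some sequence $s\to\infty$, these measures converge weakly to a probability measure $\mu$ on $K$.

Choose $z\in\operatorname{supp}\mu$, and put $w:=f_z\circ u$ and $\Lambda:=\sup w$. Since $w$ is a bounded subsolution,
$$w(x,t)\le\int_{\mathbf R^m}G_{s+t}(x-y)\,w(y,-s)\,dy\qquad(s>-t).$$
For fixed $(x,t)$, we have $\|G_{s+t}(x-\cdot)-G_s\|_{L^1}\to0$ as $s\to\infty$. Hence $\Lambda\le\int f_z\,d\mu$.

On the other hand, $\operatorname{supp}\mu$ lies in the closure of the image of $u$, so $f_z\le\Lambda$ there. It follows that $f_z=\Lambda$ on $\operatorname{supp}\mu$. Evaluating at $z$ gives $\Lambda=0$, and so $u\equiv z$.

Next let $\Omega=\{x_m\ge0\}$, let $z$ be the boundary value, and define $w$ and $\Lambda$ as before. Since $w$ vanishes on the boundary, the maximum principle gives
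$$0\le w(x,t)\le\Lambda\operatorname{erf}\Bigl(\frac{x_m}{2\sqrt{s+t}}\Bigr).$$
The right-hand side tends to zero as $s\to\infty$. ∎

In the next statement, $N\to N'$ is a locally isometric covering. It will be the identity except in Section 6.

**Proposition 4.3 (Gradient estimate).** *Let $M$ be compact, and consider a family of solutions $u\colon M\times[0,T_u]\to N'$ of the heat flow whose boundary values are bounded in $C^3$. Suppose that every point of $M$ has a neighborhood $U$ such that all restrictions $u|_{U\times[0,T_u]}$ lift to maps into one compact subset of a diamond of $N$. Then there is a constant $C$, common to the family, such that*
$$|du|(x,t)\le C\max\{1,t^{-1/2}\}.$$

*Proof.* Otherwise there are members $u_j$ with
$$Q_j:=\max\bigl(\min\{1,\sqrt t\}\,|du_j|\bigr)\to\infty.$$
Let the maximum be attained at $(x_j,t_j)$, and put $b_j:=|du_j|(x_j,t_j)$. Then $b_j\ge Q_j$ and $b_j^2t_j\ge Q_j^2$. Moreover, $|du_j|\le\sqrt2\,b_j$ on $M\times[t_j/2,t_j]$.

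We may assume that $x_j$ converges. Near its limit, lift the maps to a fixed compact subset $K$ of a diamond, and use the coordinates of Lemma 3.4. Rescale about $(x_j,t_j)$ by $b_j$ in space and $b_j^2$ in time. Along a subsequence, the domains converge to $\Omega\times(-\infty,0]$, where $\Omega$ is $\mathbf R^m$ or a half-space. In the second case, the boundary values converge to a constant in $C^3_{\rm loc}$.

The rescaled maps, their gradients and the nonlinear terms in their equations are uniformly bounded. The interior and boundary $L^p$ estimates for linear parabolic equations [LSU, Chapter IV] give local $W^{2,1}_p$ bounds for all finite $p$. Hence a subsequence converges locally uniformly together with its spatial gradients.

The limit $u$ takes values in $K$, solves $\mathcal Hu=0$, and is smooth by linear regularity theory. It satisfies $|du|(0,0)=1$, which contradicts Lemma 4.2. ∎

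**Proof of (I) ⇒ (III) in Theorem 1.1.** By Lemma 3.4, there is a smooth homotopy $\varphi_\theta\colon\partial M\to D$, $\theta\in[0,1]$, from a constant $\varphi_0\equiv z$ to $\varphi_1=\varphi$. Its image lies in some $K=J(p',q')\subset D$.

Let $u\colon M\to O$ be harmonic with boundary values $\varphi_\theta$. Its $\mathbf R^{k-n}$ component is harmonic and vanishes on $\partial M$, so $u(M)\subset D$. By Lemma 4.1, $u(M)\subset K$. Proposition 4.3, applied to stationary solutions, gives $|du|\le C$ with $C$ independent of $u$ and $\theta$.

Choose an open set $O'\supset K$ with compact closure in $O$, and put
$$\mathcal O:=\{w\in C^1(M,\mathbf R^k)\mid w(M)\subset O',\ |dw|<C+1\}.$$
For $w\in\overline{\mathcal O}$, let $\mathcal T_\theta w$ be the solution $u$ of the linear problem
$$\Delta u=-\sum_i\Gamma(w)\bigl(dw(e_i),dw(e_i)\bigr),\qquad u|_{\partial M}=\varphi_\theta.$$
By the $W^{2,p}$ estimates, $\mathcal T_\theta$ is a compact homotopy in $C^1$. Its fixed points are smooth harmonic maps, so none lies on $\partial\mathcal O$. The Leray–Schauder degree of $\mathrm{id}-\mathcal T_\theta$ on $\mathcal O$ is therefore independent of $\theta$.

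By Lemma 4.1 with $p'=q'=z$, the constant $z$ is the only fixed point of $\mathcal T_0$. Its index is $1$, since $\|\mathcal T_0w-z\|_{C^1}=O(\|w-z\|_{C^1}^2)$. Hence $\mathcal T_1$ has a fixed point. ∎

**Proof of Theorem 1.2.** For (1), regard $D$ as the target. The maximal solution stays in a compact set by Lemma 4.1, and its gradient stays bounded by Proposition 4.3. The claim follows from Subsection 2.2. Part (3) is the stationary case of Lemma 4.2.

For (2), let $u$ take values in a compact set $K\subset D$. It suffices to prove continuity, and we may assume $m\ge2$. Fix an interior point $x_0$, and let $B_\delta$ be the coordinate balls around it. Let $\mu$ be a weak limit, along a sequence $\delta\to0$, of the push-forwards under $u$ of the normalized volumes of $B_{2\delta}$.

Choose $z\in\operatorname{supp}\mu$, and put
$$w:=f_z\circ u,\qquad\Lambda(\delta):=\operatorname*{ess\,sup}_{B_\delta}w,\qquad\Lambda:=\lim_{\delta\to0}\Lambda(\delta).$$
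The function $\Lambda(4\delta)-w$ is nonnegative and superharmonic on $B_{4\delta}$. The weak Harnack inequality [GT, Theorem 8.18] yields
$$\frac1{|B_{2\delta}|}\int_{B_{2\delta}}\bigl(\Lambda(4\delta)-w\bigr)\le C\bigl(\Lambda(4\delta)-\Lambda(\delta)\bigr)\to0.$$
Thus $\int|f_z-\Lambda|\,d\mu=0$, and hence $\Lambda=f_z(z)=0$.

Since $f_z$ is continuous on $K$ and vanishes only at $z$, the map $u$ has essential limit $z$ at $x_0$. A map with an essential limit at every point has a continuous representative. ∎

## 5. Convexity of light cones

In this section, $N$ is only assumed to be globally hyperbolic.

### 5.1 From geodesic connectedness to convexity

We shall apply (II) to diamonds that shrink to a null geodesic.

**Lemma 5.1 (Thin diamonds).** *Let $\gamma$ be an achronal null geodesic segment from $p$ to $q$, and let $x$ be an interior point of $\gamma$. Suppose that every geodesic from $x$ which initially stays in $J(p,q)$ is tangent to $\gamma$.*

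*Let $p_j\to p$ and $q_j\to q$, and let $\eta_j\subset J(p_j,q_j)$ be nonconstant geodesics from $x_j\to x$ to $y_j\to y$. Then $y\in\gamma$. If $y=x$, the lengths of $\eta_j$ tend to zero.*

*Proof.* Parametrize $\eta_j$ by auxiliary arclength on $[0,L_j]$. Given any subsequence, pass to a further one along which the initial directions converge and $L_j\to L\in[0,\infty]$. If $L=0$, then $y=x$.

If $L>0$, the limit is a reparametrized geodesic $\eta$ from $x$ with $\eta([0,L))\subset J(p,q)$. By hypothesis, $\eta$ runs along $\gamma$ in one of the two directions. By causality, it is injective and leaves $J(p,q)$ on passing $p$ or $q$. Hence $L<\infty$ and $y=\eta(L)\in\gamma\setminus\{x\}$. ∎

**Proposition 5.2 (Connected diamonds imply convex cones).** *Condition (II) implies condition (I).*

*Proof.* In the first two steps, $\gamma\colon[0,\ell]\to N$ is an achronal null geodesic from $p$ to $q$.

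*Step 1: $J(p,q)$ is the image of $\gamma$.* By (C2) and strong causality, the part of $J(p,q)$ near $p$ lies in $\{\sigma(p,\cdot)=0\}$, where $\sigma$ is the world function near the diagonal. Take $x\in\gamma\setminus\{p\}$ close to $p$.

Along a geodesic from $x$ that initially stays in $J(p,q)$, the first two derivatives of $\sigma(p,\cdot)$ vanish. Since short null geodesics satisfy (b), formulas (2.1) and (2.2) show that this geodesic is tangent to $\gamma$.

Now let $y\in J(p,q)\setminus\{x\}$, and choose $p_j\ll p$ and $q_j\gg q$ converging to $p$ and $q$. By (II), a geodesic joins $x$ to $y$ in $I(p_j,q_j)$. Lemma 5.1 gives $y\in\gamma$, as claimed. In particular, the hypothesis of that lemma holds at every interior point of $\gamma$.

*Step 2: $g(V,\dot V)\ge0$ on $(0,\ell)$ for admissible $V$.* Suppose not. After rescaling the parameter, we have $1<\ell$ and $g(V,\dot V)(1)<0$. By (C2), $x:=\gamma(1)$ is not conjugate to $p$, so $\sigma$ is defined near $(p,x)$.

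Let $\zeta$ be the geodesic with $\dot\zeta(0)=V(1)$. By (2.1) and (2.2), $\sigma(p,\zeta(s))<0$ for small $s\ne0$. Hence $p\ll\zeta(s)$ for these $s$.

Choose $q_j\gg q$ with $q_j\to q$. Since $x\ll q_j$, there are $\delta_j\downarrow0$ with $\zeta(\pm\delta_j)\in I(p,q_j)$. Perturb the initial data of $\zeta$ so that its base point moves slightly into $I^-(x)$. This gives geodesics $\zeta_j\colon[-\delta_j,\delta_j]\to N$ which shrink to $x$, have endpoints in $I(p,q_j)$, and satisfy $\zeta_j(0)\ll x$. As $x\notin I^+(p)$, we have $\zeta_j(0)\notin I^+(p)$.

By (II), the endpoints of $\zeta_j$ are also joined by a geodesic $\eta_j\subset I(p,q_j)$. By Lemma 5.1, $\eta_j$ shrinks to $x$ as well. For large $j$, both geodesics lie in a convex normal neighborhood of $x$, so they coincide. This contradicts $\zeta_j(0)\notin I^+(p)$.

*Step 3: condition (a).* If (a) fails, take $p$ and $q=\gamma(\ell)$ as in (C3). The segment $\gamma|_{[0,\ell]}$ is achronal, and Step 1 excludes a second null geodesic. So there is an admissible $V$ with $V(\ell)=0$. But $g(V,V)$ is positive for small $s>0$, and it is nondecreasing by Step 2. This is a contradiction.

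*Step 4: condition (b).* Every compact null geodesic segment can be extended slightly. Thus Steps 2 and 3 and their time duals give $g(V,\dot V)\ge0$ for all admissible fields. In particular, the Jacobi equation on $\dot\gamma^\perp/\mathbf R\dot\gamma$ has no conjugate points.

Let $V$ be admissible on $[0,1]$, and extend $\gamma$ to $[-\varepsilon,1]$. In the quotient bundle, let $W$ be the Jacobi field with $W(-\varepsilon)=0$ and $W(1)=V(1)$. The extension of $V$ by zero has the same boundary values as $W$, and it has a corner at $0$. By the index lemma, $W$ has strictly smaller index form. This means
$$0\le g(W,\dot W)(1)<g(V,\dot V)(1).\qquad∎$$

We have now established Theorem 1.1. Indeed, (I) ⇒ (III) was shown in Section 4, (III) ⇒ (II) is the case $M=[0,1]$, and (II) ⇒ (I) is Proposition 5.2.

### 5.2 From curvature to convexity

**Proof of Corollary 1.3.** For an admissible field, both $V$ and $\dot V$ are orthogonal to $\dot\gamma$. By (2.4), the integrand in (2.2) is nonnegative, and it is positive at $s=0$. This proves (b).

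Suppose that (a) fails. By (b) and (C3), at least two null geodesics join some $p$ to some $q\notin I^+(p)$. Consider the closed set of future null vectors $v$ with $\exp_pv=q$. It is bounded, since otherwise a limit direction would give a future-inextendible null geodesic contained in $J(p,q)$. It is discrete, since there are no conjugate points.

Hence $J(p,q)$ consists of finitely many null geodesics, which by (C2) meet only at $p$ and $q$. An acausal Cauchy hypersurface $S$ separating $p$ from $q$ meets them in distinct points $x_1,\dots,x_l$, where $l\ge2$.

Choose disjoint open neighborhoods $U_i$ of the $x_i$. For $q'\gg q$ close to $q$, (C1) gives $S\cap J(p,q')\subset\bigcup_iU_i$. A timelike curve from $p$ to $q'$ crosses $S$ exactly once, and the crossing point varies continuously under timelike homotopies. So the index $i$ of the set $U_i$ containing it is a homotopy invariant.

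Every index occurs. Indeed, for $x_i'\gg x_i$ close to $x_i$, we have $p\ll x_i'\ll q'$. A timelike curve from $p$ through $x_i'$ to $q'$ crosses $S$ in $J(p,x_i')\cap S$, and this set shrinks to $x_i$ as $x_i'\to x_i$. This contradicts future one-connectedness, and proves (a).

Under the additional hypothesis, every finite set lies in a diamond. A compact set is covered by finitely many diamonds, and so lies in any diamond containing their tips. Theorem 1.1 then gives the remaining claims. ∎

## 6. Harmonic maps between barriers

Let $N$ and $M$ be as in Theorem 1.4. Then (2.4) holds for all $X$. By the first paragraph of Subsection 5.2, $\widetilde N$ has convex light cones.

**Proposition 6.1 (Causal comparison).** *Let $u,w\colon\widetilde M\times[0,T]\to\widetilde N$ be equivariant under the same homomorphism, continuous together with their spatial differentials, and smooth for $t>0$. Suppose that $-\mathcal Hu$ and $\mathcal Hw$ are future causal or zero, and bounded after projection to $N$. If $u\le w$ at $t=0$ and on $\partial\widetilde M\times[0,T]$, then $u\le w$ everywhere.*

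*Proof.* Lift a future timelike vector field on $N$ to a field $Y$ on $\widetilde N$, and let $\Phi_s$ be its local flow. Put $w_\varepsilon:=\Phi_s\circ w$, where $s=\varepsilon e^{Bt}$. Then
$$\mathcal Hw_\varepsilon=d\Phi_s(\mathcal Hw)+BsY-\sum_i\nabla d\Phi_s\bigl(dw(e_i),dw(e_i)\bigr).$$
The first term differs by $O(s)$ from a parallel translate of $\mathcal Hw$, and the last term is $O(s)$. These bounds are uniform for small $s$ and independent of $B$, because $M$ is compact. We can therefore fix $B$ so that $\mathcal Hw_\varepsilon$ is future timelike for all small $\varepsilon>0$.

Since $\le$ is closed, it suffices to prove $u\ll w_\varepsilon$. This holds initially and on the boundary. If it fails somewhere, then by equivariance it fails at a first time $t_0>0$, at an interior point $x_0$. We have $u\le w_\varepsilon$ for $t\le t_0$. Put $y:=u(x_0,t_0)$ and $z:=w_\varepsilon(x_0,t_0)$.

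*Case 1: $y\ne z$.* By (C2), a null geodesic $\gamma\colon[0,1]\to\widetilde N$ joins $y$ to $z$. Let $\sigma$ be the associated world function.

We claim that $\sigma(y',z')\le0$ for all nearby pairs with $y'\le z'$. If $\sigma(y',z')>0$, then by (2.1) we can move $z'$ along $Y$ to a point $z''\gg z'$ with $\sigma(y',z'')=0$. This point lies in $I^+(y')$ and on a null geodesic from $y'$, contrary to achronality.

Thus $\psi:=\sigma(u,w_\varepsilon)$ has a local maximum at $(x_0,t_0)$ among points with $t\le t_0$. Its spatial differential vanishes there, and $(\partial_t-\Delta)\psi\ge0$. On the other hand, with $\xi_i:=(du(e_i),dw_\varepsilon(e_i))$,
$$(\partial_t-\Delta)\psi=g\bigl(\dot\gamma(1),\mathcal Hw_\varepsilon\bigr)+g\bigl(\dot\gamma(0),-\mathcal Hu\bigr)-\sum_i\operatorname{Hess}\sigma(\xi_i,\xi_i).$$
The first term is negative and the second is nonpositive.

Since $d\sigma(\xi_i)=0$, formula (2.1) shows that the corresponding Jacobi field has $\dot V\perp\dot\gamma$. Hence $g(\dot V,\dot V)\ge0$, and (2.2) and (2.4) give $\operatorname{Hess}\sigma(\xi_i,\xi_i)\ge0$. So $(\partial_t-\Delta)\psi<0$, a contradiction.

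*Case 2: $y=z$.* Let $f$ be any smooth function near $y$ whose differential is positive on future causal vectors. By strong causality, $\psi:=f\circ u-f\circ w_\varepsilon$ again has a local maximum at $(x_0,t_0)$ among points with $t\le t_0$.

Thus $du-dw_\varepsilon$ is annihilated at this point by an open set of covectors $df_y$, so $du=dw_\varepsilon$ there. The Hessian terms in (2.5) cancel, and we obtain the contradiction
$$0\le(\partial_t-\Delta)\psi=df(\mathcal Hu)-df(\mathcal Hw_\varepsilon)<0.\qquad∎$$

**Proof of Theorem 1.4.** Let $u(\cdot,t)$ be the equivariant lift of the maximal solution starting from $u_-$. Comparison with the stationary maps $u_\pm$ gives $u_-\le u(\cdot,t)\le u_+$. Comparing $u$ with its time translates then shows that $u(x,t)\le u(x,t+h)$ for $h\ge0$.

Given $x\in\widetilde M$, choose
$$p\ll p'\ll u_-(x),\qquad u_+(x)\ll q'\ll q.$$
On a neighborhood of $x$, the solution stays in the compact subset $J(p',q')$ of $I(p,q)$. By Proposition 4.3, it exists for all time, with all derivatives bounded for $t\ge1$.

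By monotonicity, any two limit points $y,y'$ of $u(x,t)$ as $t\to\infty$ satisfy $y\le y'\le y$, so they are equal. Together with the derivative bounds, this shows that the time translates of $u$ converge smoothly to a time-independent solution. This is the required harmonic map. ∎

**Remark 6.2 (Riemannian targets).** Let $X$ be complete with nonpositive curvature, let $\partial M\ne\emptyset$, and let $v\colon M\to X$ be smooth. Solve $\Delta h=-\max|\tau(v)|$ with $h|_{\partial M}=0$. The maps $(\pm h,v)$ lift to barriers in $\mathbf R\times\widetilde X$. So Theorem 1.4 gives a harmonic map homotopic to $v$ relative to the boundary, which is Hamilton's existence theorem.

Note also that a diamond is itself globally hyperbolic, and each of its compact subsets lies in a smaller diamond. For existence and regularity in $D$, condition (I) is therefore needed only inside $D$. It holds, for example, in the diamond $\{|t|+d(o,x)<\pi/2\}$ of $\mathbf R\times S^{n-1}$, whose null geodesic segments project to arcs shorter than $\pi/2$. This recovers the existence theorem of [HKW] for the open hemisphere.

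## 7. Further problems

### 7.1 Uniqueness and convergence

Solutions need not be unique. Consider
$$N=\mathbf R\times\mathbf H^{n-1},\qquad g=-dt^2+(1+t^2)\,g_{\mathbf H}.$$
This spacetime is conformal to the full product $\mathbf R\times\mathbf H^{n-1}$. Hence its null geodesics are achronal, and every compact set lies in a diamond. For the warping function $F=\sqrt{1+t^2}$, the null sectional curvature has the sign of
$$-1+F'^2-FF''=-\frac{2}{1+t^2}.$$
Thus every Dirichlet problem in $N$ is solvable. There is no timelike Killing field, since the squared norm of the Ricci tensor is a positive multiple of $(1+t^2)^{-4}$.

A unit spacelike geodesic satisfies $\dot t^2=k^2/(1+t^2)-1$ for a constant $k\ge1$. For $k>1$, it oscillates about the totally geodesic slice $\{t=0\}$. Two consecutive crossing points are then joined by two different geodesics.

We do not know whether the flow in Theorem 1.2 always converges.

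### 7.2 Beyond diamonds

De Sitter space has convex light cones but is not geodesically connected. So the additional hypothesis in Corollary 1.3 cannot be dropped.

Barriers cannot be omitted from Theorem 1.4 either. For a closed hyperbolic manifold $(X,h)$, the spacetime $((0,\infty)\times X,-dt^2+t^2h)$ is flat and satisfies the assumptions on $N$. The function $-\log t$ is strictly convex on it, so every harmonic map from a closed connected manifold into it is constant.

This example expands forever. It leaves open the case of a compact region bounded by two convex Cauchy hypersurfaces. If such a region has nonpositive null sectional curvature, does every homotopy class of maps from a closed manifold into it contain a harmonic map?
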